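\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathcal{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Short proofs of interface continuity and oscillation\\ in a free boundary model of cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logioti, Niethammer, R\"oger and Vel\'azquez proved that the free boundary in a mass conserving obstacle problem on the sphere moves continuously when the data are axisymmetric and monotone. We give a proof that consists of two applications of the weak maximum principle and one test function. It needs no differentiability of the data. We also give a short proof of their results on oscillating supports, with an explicit Lipschitz function as initial datum.
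\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Gamma\subset\R^3$ be a smooth, closed, connected surface, thought of as a cell membrane. In the polarization model of \cite{NRV20,LNRV21}, a protein density $u\geq0$ responds to a continuous signal $g>0$ according to
\begin{align}
\partial_tu-\Delta u&=fH(u),\qquad f:=\frac{g}{\lambda(t)}-1
 &&\text{a.e. in }\Gamma\times(0,\infty),\label{eq:pde}\\
\lambda(t)&=\fint_{\{u(\cdot,t)>0\}}g &&\text{for }t>0,\label{eq:lambda}\\
g&\leq\lambda(t)&&\text{a.e. in }\{u=0\},\label{eq:sign}\\
u(\cdot,0)&=u_0&&\text{on }\Gamma.\label{eq:init}
\end{align}
Here $H$ is the characteristic function of $(0,\infty)$. The multiplier $\lambda$ keeps the mass of $u$ constant. The difficulty is that the motion of the positivity set is governed by $\lambda$, which in turn depends on that set and is a priori only bounded and measurable.

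Conditions for continuity of the positivity set at $t=0$ were found in \cite{LNRV23}. The main theorem of Logioti, Niethammer, R\"oger and Vel\'azquez \cite[Theorem 2.2]{LNRV25} gives continuity at all times for monotone axisymmetric data on the sphere. The more recent papers \cite{FNV26,NRV26} concern the shape and localization of the positivity set, and we know of no other proof of that theorem.

The proof in \cite{LNRV25} is quantitative. After showing that $u$ is monotone, it separates the free boundary uniformly from the level set $\{g=\lambda(t)\}$ and derives a one-sided modulus of continuity from H\"older estimates. It then bounds $u$ from below near the free boundary, using subsolutions of the differentiated equation, with different constructions for small and large times. A further comparison problem gives the opposite one-sided modulus.

Our proof, in Section \ref{sec:cont}, needs none of these estimates. The position $p(t)$ of the free boundary is automatically upper semicontinuous, so only the case $a:=\liminf_{t\to t_0}p(t)<p(t_0)$ has to be excluded. We work at the point $a$. There $f$ is negative for \emph{all} times near $t_0$, however $\lambda$ behaves. A stationary barrier then gives a contradiction, provided we can find one suitable time at which to start it, and a test function supplies that time.

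The individual tools are known. Monotonicity of $u$ and the strict inequality $g(p(t))<\lambda(t)$ are also the basis of \cite{LNRV25}. We obtain monotonicity by Alexandrov's reflection method, compare \cite{GNN79}. Quadratic barriers are classical in obstacle problems \cite{BF76,Caf77}. Testing the equation on a rectangle next to a supposed jump is an idea used by De Angelis \cite{DeA15} for optimal stopping boundaries that are monotone in time.

Sections \ref{sec:osc} and \ref{sec:nonlocal} are independent of Section \ref{sec:cont}. They prove the remaining theorems of \cite{LNRV25}, on oscillation as $t\downarrow0$ for the classical and the nonlocal problem on the line. We keep from that paper the use of grids on widely separated scales and the choice of the signal. We do not need its analysis of the point source solution, nor to keep the contributions of different scales apart.

\subsection{Preliminaries}\label{sec:prelim}

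Let $\Gamma$ be a surface as above or the real line. Initial data are continuous, nonnegative and not identically zero. Solutions are nonnegative, continuous and bounded on $\Gamma\times[0,T]$ for each $T$, and belong to $W^{2,1}_{2,\mathrm{loc}}(\Gamma\times(0,\infty))$. The right-hand side of \eqref{eq:pde} is bounded, so by linear theory this class contains the solutions considered in \cite[Theorem 2.2]{LNRV25}. We write
\[
P(t):=\{u(\cdot,t)>0\}.
\]
By \eqref{eq:lambda} the right-hand side of \eqref{eq:pde} has integral zero. Hence mass is conserved and $P(t)$ is never empty. We use \eqref{eq:lambda} to define $\lambda(t)$ for every $t\geq0$.

On a closed surface, if $g\in C^2(\Gamma)$ and $0<g<1$, problem \eqref{eq:pde}--\eqref{eq:init} has exactly one solution on every time interval $[0,T]$. This is the well-posedness result of \cite{LNRV21}, as recalled in \cite[Section 2.2]{LNRV23} and \cite[Section 1.2]{LNRV25}. We use it only in Lemma \ref{lem:exist}.

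We need the following form of the weak maximum principle.

\begin{lemma}\label{lem:mp}
Let $D\subset\Gamma$ be open and bounded, and let $Z=D\times(t_1,t_2)$. All of $w,u,Q$ below belong to $C(\overline Z)\cap W^{2,1}_{2,\mathrm{loc}}(Z)$.
\begin{enumerate}
\item[(1)] If $w\leq0$ on the parabolic boundary of $Z$ and $\partial_tw-\Delta w\leq0$ a.e. in $\{w>0\}$, then $w\leq0$ in $\overline Z$.
\item[(2)] Let $\partial_tu-\Delta u\leq-\theta H(u)$, $\partial_tQ-\Delta Q\geq-\theta$ and $Q\geq0$ a.e. in $Z$. If $u\leq Q$ on the parabolic boundary, then $u\leq Q$ in $\overline Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$ the function $(w-\eps)_+$ vanishes near the parabolic boundary. Testing with it gives $\frac{d}{dt}\int_D(w-\eps)_+^2\leq0$, so $w\leq\eps$. This proves (1). For (2) take $w=u-Q$ and note that $H(u)=1$ in $\{w>0\}$.
\end{proof}

\section{Global continuity for monotone axisymmetric data}\label{sec:cont}

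Let $\Gamma=\sphere$ be the unit sphere. A function of $X\in\sphere$ that depends only on $x=X_1$ is identified with a function on $[-1,1]$. For such functions
\[
\Delta v=\big((1-x^2)v'\big)',\qquad \int_{\sphere}v\,dS=2\pi\int_{-1}^1v\,dx.
\]

\begin{assumption}\label{ass}
The signal $g\in C([-1,1])$ is positive and strictly increasing. The datum $u_0\in C([-1,1])$ is nonnegative, nondecreasing and not identically zero.
\end{assumption}

This is weaker than \cite[Assumption 2.1]{LNRV25}, which also requires $C^2$ data, $g'\geq\kappa>0$, and $u_0'>0$ a.e. in $\{u_0>0\}$. The solution is axisymmetric (see Lemma \ref{lem:mono}), and its free boundary is located at
\[
p(t):=\inf\{x\in[-1,1]: u(x,t)>0\}\in[-1,1).
\]

\begin{theorem}\label{thm:main}
Let $u$ solve \eqref{eq:pde}--\eqref{eq:init} on $\sphere$ with data as in Assumption \ref{ass}. Then $p$ is continuous on $[0,\infty)$.
\end{theorem}

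Two lemmas prepare the proof.

\subsection{Monotonicity and zeros at earlier times}

\begin{lemma}\label{lem:mono}
For each $t\geq0$, $u(\cdot,t)$ depends only on $x$ and is nondecreasing.
\end{lemma}

\begin{proof}
Let $Y\neq Y'$ be points of $\sphere$ with $Y_1\geq Y_1'$. We show $u(Y,t)\geq u(Y',t)$. Put
\[
\nu=\frac{Y-Y'}{|Y-Y'|},\qquad \sigma X=X-2(X\cdot\nu)\nu,\qquad D=\{X\in\sphere:X\cdot\nu>0\}.
\]
The reflection $\sigma$ is an isometry of $\sphere$ that fixes $\partial D$ and maps $Y\in D$ to $Y'$. Since $\nu_1\geq0$, we have $(\sigma X)_1\leq X_1$ in $D$. Thus $w(X,t):=u(\sigma X,t)-u(X,t)$ vanishes on $\partial D$ and is nonpositive in $D$ at $t=0$.

By \eqref{eq:pde} and \eqref{eq:sign}, $\partial_tu-\Delta u\geq f$ a.e., with equality in $\{u>0\}$. At points $X\in D$ where $w>0$ we have $u(\sigma X,t)>0$, so a.e. on this set
\[
\partial_tw-\Delta w\leq f(\sigma X,t)-f(X,t)=\frac{g(\sigma X)-g(X)}{\lambda(t)}\leq0.
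\]
Lemma \ref{lem:mp}(1) gives $w(Y,t)\leq0$.
\end{proof}

Consequently $u(x,t)>0$ for $x>p(t)$, and
\begin{equation}\label{eq:Lambda}
\lambda(t)=\Lambda(p(t)),\qquad\text{where}\quad \Lambda(a):=\frac1{1-a}\int_a^1g\,dx.
\end{equation}
On $[-1,1)$ the function $\Lambda$ is continuous and increasing, and $\Lambda>g$.

\begin{lemma}\label{lem:past}
Let $0\leq t_1<t_0$ and $-1<c<p(t_0)$. Then $u(c,s)=0$ for some $s\in(t_1,t_0)$.
\end{lemma}

\begin{proof}
Otherwise $u>0$ in $[c,1]\times(t_1,t_0)$ by Lemma \ref{lem:mono}. Take a nonnegative $\varphi\in C_c^\infty((c,p(t_0)))$, $\varphi\not\equiv0$, and set
\[
m(t):=-\int_{-1}^1u(x,t)\varphi'(x)\,dx.
\]
Then $m(t_0)=0$, and $m\geq0$ because $u(\cdot,t)$ is nondecreasing. The function $m$ is locally absolutely continuous on $(0,\infty)$, and \eqref{eq:pde} gives, for a.e. $t\in(t_1,t_0)$,
\[
\frac{dm}{dt}=-\int_{-1}^1u\,\Delta(\varphi')\,dx+\frac1{\lambda(t)}\int_{-1}^1\varphi\,dg.
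\]
The first term tends to zero as $t\uparrow t_0$, since $u(\cdot,t_0)=0$ on the support of $\varphi$. The second is at least $g(1)^{-1}\int\varphi\,dg$, which is positive since $g$ is strictly increasing. So $m$ is strictly increasing just before $t_0$. This contradicts $m\geq0=m(t_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $t_0\geq0$. Since $\{u>0\}$ is relatively open, $\limsup_{t\to t_0}p(t)\leq p(t_0)$. Suppose for a contradiction that
\[
a:=\liminf_{t\to t_0}p(t)<p(t_0).
\]
As $g(a)<\Lambda(a)$, we can choose $a<b<c<p(t_0)$ and $\theta>0$ with $g(c)<(1-\theta)\Lambda(a)$. The function $Q(x):=\frac{\theta}{10}(x-b)_+^2$ is of class $C^{1,1}$ and satisfies
\[
\Delta Q=\frac{\theta}{10}\big(2(1-x^2)-4x(x-b)\big)H(x-b)\leq\theta.
\]
We have $u(c,t_0)=0<Q(c)$, and $\liminf_{t\to t_0}\lambda(t)=\Lambda(a)$ by \eqref{eq:Lambda}. Hence there is an interval $J\ni t_0$, relatively open in $[0,\infty)$, such that
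\[
u(c,\cdot)\leq Q(c)\quad\text{on }J,\qquad f\leq-\theta\quad\text{on }[-1,c]\times J.
\]

Choose $s\in J$ with $u(c,s)=0$ as follows: if $t_0=0$ take $s=0$, and otherwise take $s<t_0$ from Lemma \ref{lem:past}. By monotonicity $u(\cdot,s)=0$ on $[-1,c]$. Lemma \ref{lem:mp}(2), applied on the spherical cap $\{x<c\}$ from time $s$ on, gives
\[
u\leq Q\quad\text{on }[-1,c]\times\big(J\cap[s,\infty)\big).
\]
Therefore $p\geq b$ on $J\cap[s,\infty)$. This set is a neighborhood of $t_0$ in $[0,\infty)$, so $a\geq b$, a contradiction.\qed

\section{Oscillation in the classical obstacle problem}\label{sec:osc}

For $\mu>0$ let $u_\mu$ be the nonnegative solution of the classical problem (see \cite{BF76})
\[
\partial_tu_\mu-u_\mu''=-\mu H(u_\mu)\quad\text{in }\R\times(0,\infty),\qquad u_\mu(\cdot,0)=u_0.
\]

\begin{theorem}\label{thm:osc}
For each $0<\eta<1$ there is a Lipschitz function $u_0\geq0$, compactly supported in $(0,\eta)$, such that for all $\mu,\mu'>0$
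\[
\liminf_{t\downarrow0}|\{u_\mu(\cdot,t)>0\}|<\limsup_{t\downarrow0}|\{u_{\mu'}(\cdot,t)>0\}|.
\]
\end{theorem}

This contains \cite[Theorems 3.2 and 3.3]{LNRV25}, where $u_0$ is a measure and the two parameters are close to a given value.

To define $u_0$, set
\[
K=\Big[\frac\eta3,\frac{2\eta}3\Big],\qquad\eps_1=\frac{\eta}{24},\qquad\eps_{n+1}=\eps_n^6.
\]
For $n\geq1$ let $A_n$ be the union of the open intervals of radius $\eps_n^4$ centered at the points of $K\cap\eps_n^3\mathbb Z$. There are at most $\eps_n^{-3}$ of them, so $\sum_{n\geq1}|A_n|\leq2\sum_n\eps_n\leq\eta/6$. Let $A_0$ be either empty or, for use in Section \ref{sec:nonlocal}, the interval $(-4,-1)$. Put
\begin{equation}\label{eq:datum}
u_0(x):=\sup_{n\geq0}\dist(x,\R\setminus A_n),\qquad A:=\bigcup_{n\geq0}A_n=\{u_0>0\}.
\end{equation}
Then $u_0$ is $1$-Lipschitz and $|K\setminus A|\geq\eta/6$.

\begin{proposition}\label{prop:osc}
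Let $u$ solve $\partial_tu-u''=fH(u)$ in $\R\times(0,T)$ with datum \eqref{eq:datum}, where $f$ is any measurable function with $|f|\leq M$. Assume that $f\leq-\theta<0$ for $x$ outside a compact set $E\subset A$. Then
\[
\liminf_{t\downarrow0}|P(t)|\leq|A|<|A\cup K|\leq\limsup_{t\downarrow0}|P(t)|.
\]
\end{proposition}

\begin{proof}
Let $\Phi_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. Duhamel's formula and the Lipschitz bound give
\begin{equation}\label{eq:duhamel}
\Phi_t*u_0-Mt\leq u(\cdot,t)\leq\Phi_t*u_0+Mt\leq u_0+2\sqrt t+Mt.
\end{equation}
In both steps below $n$ is sufficiently large, independently of $y$.

\medskip
\noindent\textbf{Step 1: the times $t_n=\eps_n^6$.}
For each $y\in K$, one of the intervals forming $A_n$ lies entirely within distance $2\eps_n^3=2\sqrt{t_n}$ of $y$. The integral of $u_0$ over it is at least $\eps_n^8$. By \eqref{eq:duhamel},
\[
u(y,t_n)\geq\frac{\eps_n^5}{e\sqrt{4\pi}}-M\eps_n^6>0.
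\]
So $K\subset P(t_n)$. By continuity each point of $A$ also lies in $P(t_n)$ eventually. Fatou's lemma gives $\liminf_n|P(t_n)|\geq|A\cup K|$.

\medskip
\noindent\textbf{Step 2: the times $s_n=\eps_n^{18}$.}
The open set $B_n=A_0\cup\dots\cup A_n$ contains $E$ by compactness, and $u_0\leq\eps_{n+1}^4=\eps_n^{24}$ outside $B_n$. Let $r=\eps_n^4$ and $\dist(y,B_n)\geq r$. On $(y-r,y+r)\times(0,s_n)$ we have $f\leq-\theta$, and we compare $u$ with
\[
Q(x,t)=\frac\theta3\big((x-y)^2+s_n-t\big),\qquad\partial_tQ-Q''=-\theta.
\]
At $t=0$ we have $u\leq\eps_n^{24}\leq\frac\theta3\eps_n^{18}\leq Q$. At $x=y\pm r$, \eqref{eq:duhamel} gives $u\leq(3+M)\eps_n^9\leq\frac\theta3\eps_n^8\leq Q$. By Lemma \ref{lem:mp}(2), $u(y,s_n)\leq Q(y,s_n)=0$.

Thus $P(s_n)$ lies in the $r$-neighborhood of $B_n$. Since $B_n\subset A$ is a union of at most $(n+1)\eps_n^{-3}$ intervals,
\[
|P(s_n)|\leq|A|+2(n+1)\eps_n\longrightarrow|A|.\qedhere
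\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Take $A_0=E=\emptyset$ and apply Proposition \ref{prop:osc} with $f=-\mu$ and with $f=-\mu'$.
\end{proof}

\section{Oscillation in the nonlocal problem on the line}\label{sec:nonlocal}

We now consider \eqref{eq:pde}--\eqref{eq:init} with $\Gamma=\R$. As in \cite{LNRV25}, solutions are compactly supported; precisely, we require that $\bigcup_{t\leq T}P(t)$ is bounded for each $T$. Let $g\in C^2(\R)$ satisfy
\[
0<g_0\leq g<1,\qquad g=g_0\ \text{ outside }E:=\Big[-\frac72,-\frac32\Big],\qquad G:=\int_\R(g-g_0)\,dx>0.
\]
The signal of \cite[Section 4]{LNRV25} is of this form, with $g_0=1/12$. The next statement therefore contains \cite[Theorem 4.1]{LNRV25}.

\begin{theorem}\label{thm:nonlocal}
Let $u_0$ be given by \eqref{eq:datum} with $A_0=(-4,-1)$. Then the solution on $\R$ satisfies
\[
\liminf_{t\downarrow0}|P(t)|<\limsup_{t\downarrow0}|P(t)|,\qquad
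\liminf_{t\downarrow0}\lambda(t)<\limsup_{t\downarrow0}\lambda(t).
\]
\end{theorem}

The well-posedness result in Section \ref{sec:prelim} is stated for closed surfaces, so we first transfer it to the line.

\begin{lemma}\label{lem:exist}
For these data there is exactly one compactly supported solution.
\end{lemma}

\begin{proof}
Fix $T>0$. For $R>4$ close the cylinder $[-R-1,R+1]\times\mathcal S^1$ with two smooth caps of revolution of fixed shape, and call the surface $\Gamma_R$. Extend $g$ by $g_0$ and $u_0$ by $0$ to the caps. The solution on $\Gamma_R$ is axisymmetric by uniqueness, and $u\leq\|u_0\|_\infty+T/g_0$ for $t\leq T$.

By \eqref{eq:lambda} and \eqref{eq:sign}, $1>\lambda(t)\geq\fint_{\Gamma_R}g\geq g_0+k/R$ for a.e. $t$, with $k>0$ independent of $R$. Hence $f\leq-k/R$ on $\{|x|>4\}$. For large $R$, Lemma \ref{lem:mp}(2) applies on this set with $Q=\frac{k}{2R}(R-|x|)_+^2$, because $Q(\pm4)\to\infty$ as $R\to\infty$. So $u=0$ for $|x|\geq R$ and $t\leq T$, and extension by zero gives a solution on $\R\times[0,T]$.

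Conversely, a compactly supported solution on $\R\times[0,T]$ is a solution on $\Gamma_R$ for all large $R$. This gives uniqueness, and the solutions for different $T$ fit together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlocal}]
Since $u_0>0$ on $E$, there are $T,R>0$ with $E\subset P(t)\subset[-R,R]$ for $t\leq T$. For these times
\begin{equation}\label{eq:formula}
\lambda(t)=g_0+\frac{G}{|P(t)|}.
\end{equation}
Thus $|f|\leq1/g_0$, and $f=(g_0-\lambda)/\lambda\leq-G/(2R)$ outside $E$. Proposition \ref{prop:osc} gives the first assertion, and \eqref{eq:formula} turns it into the second.
\end{proof}

\end{document}
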